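# Sidebands and perfect transmission in nonlinear double-barrier resonant tunneling structures

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the attractive nonlinear effective-mass model of a double-barrier structure in the limit of thick barriers. At zero bias, and apart from degenerate energies, we determine all transmission peaks of nonvanishing height together with the line shapes of the sidebands. The sideband found numerically by Diez, Sánchez and Domínguez-Adame comes from an asymmetric nonlinear bound state, and it is the first member of a ladder that can be arbitrarily long. Its position, height and width follow in closed form. For their GaAs device the formulas give peaks at 78.3 and 41.1 meV, against the reported 78.2 and 41.5 meV. Under bias the sideband survives, but it does not move rigidly with the level of the well. Finally, we prove that trains of solitons can cancel the asymmetry created by the bias. Transmission is then exactly one at a number of operating points that grows at least linearly with the barrier thickness, at voltages for which the linear structure is exponentially opaque.

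## I. Introduction

Linear resonant tunneling through a double-barrier structure (DBS) has two familiar features. A symmetric DBS is transparent at the levels of its well. A bias spoils this transparency, because it makes one barrier more opaque than the other [1].

Diez, Sánchez and Domínguez-Adame [2] added an attractive cubic term in the barriers to mimic many-body effects. Numerical integration for a GaAs device revealed a sideband of height about 0.2 below the main peak, and they fitted the coupling so that the splitting matched the LO phonon energy. A sequel [3] examined three couplings and attributed the sideband to a dip in the effective potential. Neither paper gives an existence criterion or a formula for this peak.

Related equations have since been studied for condensates. Bistable resonances were found in Ref. [4] and described by an approximate nonlinear Lorentzian in Ref. [5]. Elliptic-function methods were applied to one rectangular barrier [6] and to several delta barriers [7]. The latter work found numerically, for three barriers, asymmetric states with transmission below one. Recent rigorous work concerns nonlinear bound states that bifurcate from linear resonances [8]. We also use two older ideas from optics: solitons can carry a wave through a forbidden region [9], and a linear film between self-focusing media supports asymmetric guided modes [10]. The modes of Sec. II B are those of Akhmediev [10], and we claim no novelty for them.

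In this paper we replace the numerical observation of one sideband by a classification of the zero-bias peaks, with proofs. We then follow the sideband to finite bias, where the equation is no longer solved by elliptic functions, and prove that the biased DBS can be perfectly transparent. To our knowledge these results are new. They concern stationary states and hold for sufficiently thick barriers.

Section II defines the model and derives the tools we need. Section III treats zero bias, the device of Ref. [2], and finite bias, in that order. Section IV summarizes the results and their limits.

## II. Model

### A. Physical grounds and definitions

We use the units of Ref. [2], Ry\* = 5.5 meV and a\* = 100 Å. The barriers have height $U$ and thickness $b$, the well has width $d$, and $L=2b+d$. The bias lowers the potential energy by $V\ge0$ across the device. With $\chi$ the characteristic function of the barriers, the potential of Ref. [2] is $U\chi(1+\tilde\alpha|\psi|^2)-Vz/L$, where $\tilde\alpha<0$. Setting $u=(U|\tilde\alpha|/2)^{1/2}\psi$ gives

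$$u''=\left[U\chi-E-Vz/L-2\chi|u|^2\right]u,\qquad 0<z<L. \tag{1}$$

The current $J=\mathrm{Im}(\bar uu')>0$ is constant. With $k_0^2=E$ and $k_L^2=E+V$, the scattering state and its transmission coefficient are fixed by

$$u(L)=\sqrt{J/k_L},\quad u'(L)=ik_Lu(L),\qquad \tau=\frac{4k_0J}{|u'(0)+ik_0u(0)|^2}. \tag{2}$$

Let $\rho=|u|^2$. The values of $\rho$, $\rho'$ and $J$ at one point determine the solution up to a phase. In a barrier put $\kappa_z^2=U-E-Vz/L$ and $H=|u'|^2-\kappa_z^2\rho+\rho^2$. Then

$$H'=\frac{V\rho}{L},\qquad \rho'^2=4(H\rho+\kappa_z^2\rho^2-\rho^3-J^2),\qquad \rho''=2H+4\kappa_z^2\rho-6\rho^2. \tag{3}$$

Since $\rho\le U+|H|^{1/2}$, solutions never blow up, and $\tau$ is a continuous function of $(E,V,J)$.

One may prescribe either the output $J$ or the incident intensity $a=J/(k_0\tau)$ [11]. Reference [2] defines its coupling $\alpha$ through the incident amplitude, but its initial conditions fix the current. Its spectra are therefore those of Eq. (2) with

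$$J=U|\alpha|/2 .$$

We work at fixed $J$ and return to fixed $a$ in Sec. III B.

A wave grows exponentially across a barrier, so the natural thick-barrier limit is

$$b\to\infty,\qquad -\frac{\ln J}{2b}\to\sigma>0, \tag{4}$$

with $U$ and $d$ fixed. All limits below refer to Eq. (4). Energies stay in compact subsets of $0<E<U-V$, and the positive constants $c,C$ do not depend on $b$. At the center of the well we write $k^2=E+V/2$ and $\kappa^2=U-k^2$.

### B. Analytical results

Take first $V=0$. Label the left and right edges of the well by 1 and 2. In the well $|u'|^2+k^2\rho$ is constant, and at an edge it equals $H+U\rho-\rho^2$. The invariants of the two barriers are thus related exactly by

$$H_1=H_2+(\rho_2-\rho_1)(U-\rho_1-\rho_2). \tag{5}$$

In an infinitely thick barrier the decaying solution is the soliton $\kappa\,\mathrm{sech}(\kappa x-s)$, which has $H=0$. Here $x$ vanishes at the edge and increases toward the well. At the edge the logarithmic derivative is $p=\kappa\tanh s$ and the density is $\kappa^2-p^2$.

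Start with such a soliton on the right. Crossing the well multiplies $u$ by $\cos kd+(p/k)\sin kd$. Assume $\sin kd\ne0$, and define

$$\gamma=k\cot kd,\qquad \Sigma_\pm=-\gamma\pm\sqrt{U+\gamma^2}.$$

Equation (5) then gives $H_1=\mathcal H(p)$, where

$$\mathcal H(p)=\frac{\sin^4kd}{k^4}(\kappa^2-p^2)(k^2-2\gamma p-p^2)\prod_\pm\left[p^2+k^2-\Sigma_\pm(p+\gamma)\right]. \tag{6}$$

The factorization is checked by expanding, with $\Sigma_++\Sigma_-=-2\gamma$ and $\Sigma_+\Sigma_-=-U$.

We call a zero $p_2\in(-\kappa,\kappa)$ of $\mathcal H$ a *mode*, and a simple zero a *simple mode*. For a mode the solution continues as a soliton on the left, with

$$p_1=\frac{k^2-\gamma p_2}{p_2+\gamma}.$$

We write $p_i=\kappa\tanh s_i$ and $\delta=s_1-s_2$. Equation (6) yields two kinds of modes.

* *Symmetric modes* have $p_1=p_2=k\tan(kd/2)$ or $-k\cot(kd/2)$.
* *Asymmetric modes* have, for $\Sigma=\Sigma_+$ or $\Sigma_-$,

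$$\{p_1,p_2\}=\tfrac12\left(\Sigma\pm\sqrt D\right),\qquad D=2U-4k^2-\Sigma^2>0. \tag{7}$$

In Eq. (7), $p_1^2+p_2^2=\kappa^2-k^2$, so $|p_i|<\kappa$ automatically. Asymmetric modes are simple. Indeed, the two brackets in Eq. (6) have no common zero, and a zero shared with the symmetric factor would have $p_1=p_2$, hence $D=0$.

Asymmetric modes require $k^2<U/2$. They always exist when $k^2<U/4$, because one of $\Sigma_\pm^2$ is at most $U$.

### C. Thick barriers

Two lemmas connect these modes with finite barriers. Define

$$e^{\mu}=\frac{\kappa}{k},\qquad \Lambda=\frac12\ln\frac{16\kappa^4k}{UJ}.$$

Note that $\cosh\mu=U/(2k\kappa)$ and $\Lambda/b\to\sigma$.

**Lemma 1.** *Let $V=0$, and let a barrier solution have $H=2\kappa J\sinh v$ with $v$ bounded. Then $\rho$ is periodic, and the distance $\ell$ from a minimum to the next maximum satisfies*

$$\kappa\ell=\Lambda-\tfrac12\ln\frac{\cosh v}{\cosh\mu}+O(bJ). \tag{8}$$

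*Moreover, the following hold, with (i) and (ii) also valid after one differentiation.*

*(i) At a bounded distance $\eta/\kappa$ from a minimum, $\rho=(J/\kappa)(\cosh v\cosh2\eta-\sinh v)+O(J^2)$.*

*(ii) At a bounded distance $s/\kappa$ from a maximum, $\rho=\kappa^2\mathrm{sech}^2s+O(J)$.*

*(iii) If the distance to every extremum diverges, then $\rho/J\to\infty$ and $|\rho'|/(2\rho)\to\kappa$.*

*Proof.* The cubic in Eq. (3) has the roots

$$r_0=\kappa^2+O(J),\qquad r_1=Je^{-v}/\kappa+O(J^2),\qquad r_2=-Je^{v}/\kappa+O(J^2).$$

Hence $\rho=r_2+\omega^2\mathrm{dn}^2(\omega x\,|\,1-\nu)$, where $\omega^2=r_0-r_2$ and $\nu=(r_1-r_2)/\omega^2$. The half period is $\ell=K/\omega$, where the complete elliptic integral has the form [12]

$$K=A(\nu)\ln(1/\nu)+B(\nu), \tag{9}$$

with $A,B$ analytic near zero, $A(0)=1/2$ and $B(0)=\ln4$. This gives Eq. (8).

Statements (i) and (ii) follow by integrating the last of Eqs. (3) over a bounded distance from $r_1$ or $r_0$. Since $\rho$ is monotone between extrema, they imply $\rho\to0$ and $\rho/J\to\infty$ in case (iii). The second of Eqs. (3) then gives the slope. ∎

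For $V\ge0$, let $x$ be the distance from the outer face of either barrier, and let $\kappa(x)$ be the local value of $\kappa_z$. By the Liouville–Green theorem [13], the linear barrier equation has real solutions with $f_\pm(0)=1$ and, uniformly in $x$,

$$f_\pm=\sqrt{\frac{\kappa(0)}{\kappa(x)}}\,e^{\pm\int_0^x\kappa}\,[1+O(1/b)],\qquad \frac{f_\pm'}{f_\pm}=\pm\kappa(x)+O(1/b).$$

Put $\lambda_\pm=\pm f_\pm'(0)$. The Wronskian is $W=\lambda_++\lambda_-$.

**Lemma 2.** *Let $u$ have the same data at $x=0$ as $c_+f_++c_-f_-$, with $c_+>0$. Suppose that $cb\le b'\le b$ and*

$$\kappa(b')\to\hat\kappa,\qquad c_+f_+(b')\to2\hat\kappa e^{-s},\qquad |c_-|^3/c_+\to0 .$$

*Then $u(b'+X)\to\hat\kappa\,\mathrm{sech}(\hat\kappa X-s)$, with its derivative, for bounded $X$ within the barrier. Also, for large fixed $R$, $|u|\le2(c_+f_++|c_-|f_-)$ on $0\le x\le b'-R$.*

*Proof.* Variation of constants gives

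$$u=c_+f_++c_-f_--\frac2W\int_0^x[f_+(x)f_-(t)-f_-(x)f_+(t)]\,|u|^2u\,dt .$$

The kernel and its $x$ derivative are bounded by $Cf_+(x)f_-(t)$. As long as the claimed bound on $|u|$ holds, the integral term and its derivative are at most

$$C\left[(c_+f_+)^3+|c_-|^3f_+\right]=c_+f_+\left[C(c_+f_+)^2+o(1)\right].$$

On $x\le b'-R$ we have $c_+f_+\le Ce^{-cR}$. For large $R$ the bound therefore improves itself and holds on that whole interval.

Any subsequential limit of $u(b'+X)$ solves the autonomous equation and equals $2\hat\kappa e^{\hat\kappa X-s}+O(e^{3\hat\kappa X})$ as $X\to-\infty$. It thus has $H=J=0$ and is the stated soliton. Continuous dependence on initial data extends the convergence to $X\ge-R$. ∎

The lemma holds along arbitrary sequences, so it is uniform on compact parameter sets.

## III. Results and discussions

### A. The spectrum at zero bias

The line shapes are expressed through

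$$T(v,\eta)=\left[\cosh^2\frac{v+\mu}{2}+\cosh\mu\,\cosh v\,\sinh^2\eta\right]^{-1},\qquad \eta_m(v)=\frac m2\ln\frac{\cosh v}{\cosh\mu}.$$

**Theorem 1.** *Let $V=0$ and $E\to E_*\in(0,U)$, with $\sin kd\neq0$ at $E_*$.*

*(a) If $\tau$ stays bounded away from zero, then along a subsequence one of three cases occurs:*

* *(O) $m\Lambda-\kappa b\to s_2$, with $m$ odd and $\kappa\tanh s_2$ a mode;*
* *(E) $\kappa b-m\Lambda\to\xi$, with $m\ge2$ even and $\xi$ finite;*
* *(L) the distance from $\kappa b$ to $\Lambda\mathbb Z$ diverges, $n=\lfloor\kappa b/\Lambda\rfloor$ is constant, and $p=(-1)^n\kappa$ satisfies $p^2+2\gamma p=k^2$ at $E_*$.*

*(b) Let $m$ be odd and $E_*=U-m^2\sigma^2$. Every simple mode at $E_*$ produces a peak. There is an energy $E_0\to E_*$ at which*

$$m\Lambda-\kappa b=s_2+O(bJ), \tag{10}$$

*and, uniformly for bounded $v$,*

$$\tau(E_0+\Gamma\sinh v)\to T\big(v,\delta+\eta_m(v)\big),\qquad \Gamma=\frac{4\kappa^3J}{b\,(\kappa^2-p_2^2)\,\mathcal H'(p_2)}. \tag{11}$$

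*If $m\Lambda-\kappa b\to s_2$ but $|E-E_0|/|\Gamma|\to\infty$, then $\tau\to0$.*

*(c) Let $m\geq 2$ be even and $E_*=U-m^2\sigma^2$. Case (E) occurs for every $\xi$. Let $g''=-k^2g$, with*

$$\sqrt k\,g(0)=\cosh\xi-i(k/\kappa)\sinh\xi,\qquad \sqrt k\,g'(0)=\kappa\sinh\xi-ik\cosh\xi .$$

*Define $v$ and $\eta'$ by $2\kappa\sinh v=|g'(d)|^2-\kappa^2|g(d)|^2$ and $2\cosh v\sinh2\eta'=(|g|^2)'(d)$. Then $\tau\to T(v,\eta'+\xi+\eta_m(v))$, which equals one at $\xi=0$.*

*(d) Suppose $\kappa/\sigma$ is not an integer at $E_*$, and let $n$ be its integer part. If $p^2+2\gamma p-k^2$, with $p=(-1)^n\kappa$, changes sign at $E_*$, then $\tau=1$ at energies tending to $E_*$.*

*Proof.* At $z=L$ the density has a minimum equal to $J/k$, and $H_2=(k^2-\kappa^2)J/k+J^2/k^2$. So the right barrier has $v=-\mu+O(J)$ and $\kappa\ell_2=\Lambda+O(bJ)$. At the other end, Eq. (2) reads

$$\frac1\tau=\frac12+\frac{|u'|^2+k^2\rho}{4kJ}\bigg|_{z=0}=\frac12+\frac{H_1+U\rho-\rho^2}{4kJ}\bigg|_{z=0}. \tag{12}$$

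Write $H_1=2\kappa J\sinh v$. If $v$ is bounded and $z=0$ lies at a bounded distance $\eta/\kappa$ from a minimum, Lemma 1(i) turns Eq. (12) into

$$2/\tau=1+\sinh\mu\sinh v+\cosh\mu\cosh v\cosh2\eta+O(J),$$

that is,

$$\tau=T(v,\eta)+o(1). \tag{13}$$

(a) If $\tau\ge c$, Eq. (12) shows that $\rho(0)$, $|u'(0)|^2$ and $H_1$ are $O(J)$. Thus $v$ is bounded and $\kappa\ell_1=\Lambda+O(1)$. By Lemma 1, $z=0$ is a bounded distance from a minimum.

The ratio $\kappa b/\Lambda$ is bounded. Along a subsequence, either $\kappa b-m\Lambda$ converges for a fixed $m\ge1$, or the distance from $\kappa b$ to $\Lambda\mathbb Z$ diverges. Even $m$ is case (E). For odd $m$, Lemma 1(ii) and Eq. (5) give $H_1\to\mathcal H(\kappa\tanh s_2)$. This limit must vanish, which is case (O).

In the remaining case, each edge of the well lies deep inside the $(n+1)$th half period, counted from the outer face of its barrier. By Lemma 1(iii), both logarithmic derivatives of $u$ toward the well tend to $p=(-1)^n\kappa$. The linear equation in the well then requires

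$$p\cos kd-k\sin kd=-p\,[\cos kd+(p/k)\sin kd],$$

which is case (L).

(b) In the right barrier $r_1=J/k$, and the other two roots solve $r^2-(\kappa^2-J/k)r-kJ=0$. Hence $\omega$ and $\nu/J$ are smooth in $(E,J)$ up to $J=0$. Let $s=\kappa(m\ell_2-b)=m\Lambda-\kappa b+O(bJ)$. Differentiating with the help of Eq. (9) gives, for bounded $s$,

$$\partial_Es=\frac{b}{2\kappa}+O(1),\qquad J\partial_Js=-\frac m2+o(1). \tag{14}$$

The right edge of the well lies at distance $s/\kappa$ from a maximum. Integrating over that bounded distance and across the well shows that $H_1$ is a smooth function of $(s,E,J)$, equal to $\mathcal H(\kappa\tanh s)$ at $J=0$. Thus $H_1$ is strictly monotone in $E$ while $s$ is near $s_2$. It vanishes there at one energy $E_0$, which satisfies Eq. (10). As $s\to s_2$, Eq. (14) gives $\partial_EH_1=(2\kappa J/\Gamma)[1+o(1)]$. Therefore

$$\sinh v=\frac{E-E_0}{\Gamma}\,[1+o(1)].$$

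If $v$ diverges, then $\tau\to0$ by the first step of (a). If $v$ is bounded, the solution in the left barrier, continued if necessary, has a maximum at $z=b+s_1/\kappa+o(1)$. Its minima lie at odd multiples of $\ell_1$ from that point. By Eqs. (8) and (10),

$$\eta=\kappa b+s_1-m\kappa\ell_1+o(1)=\delta+\eta_m(v)+o(1).$$

Equation (13) now gives Eq. (11).

(c) Every $\xi$ is attained, because $(\kappa b-m\Lambda)/b\to\kappa-m\sigma$, which changes sign at $E_*$. By Lemma 1(i), $u/\sqrt J$ converges in the well to $g$, up to a phase, with the argument of $g$ measured leftward from the right edge. Applied again at the left edge, Lemma 1(i) places that edge a distance $\eta'/\kappa$ beyond a minimum. Hence $\eta=\eta'+\kappa b-m\kappa\ell_1+o(1)$, and Eqs. (8) and (13) give the claim. For $\xi=0$, $g$ is a plane wave, so $v=-\mu$ and $\eta'=0$.

(d) By Lemma 1(iii), $\rho'(L/2)/\rho_2\to-(\sin kd/k)(p^2+2\gamma p-k^2)$ at each fixed energy near $E_*$. So $\rho'(L/2)$ vanishes at energies tending to $E_*$. At such an energy $\rho$ is even about $L/2$. Then $\rho(0)=J/k$ and $\rho'(0)=0$, which gives $\tau=1$. ∎

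For $n=0$, case (L) contains the ordinary resonances of the well. In case (O), each barrier holds $(m-1)/2$ complete solitons in addition to the one attached to the well.

The profile (11) reaches one exactly when $\delta=0$. Among the peaks in (b)–(d), those of height below one are therefore precisely the asymmetric modes, and they all lie below $U/2$. We call them sidebands.

Every odd $m$ with $\sqrt{3U}/2<m\sigma<\sqrt U$ and $\sin kd\ne0$ contributes at least two sidebands. Their number can thus be made arbitrarily large by decreasing $\sigma$.

For $m=1$, Eq. (11) is a Lorentzian:

$$\frac1\tau\to\cosh^2\delta+\frac14\left(e^{\delta}\,\frac{E-E_0}{\Gamma}+e^{-\delta}\sinh\mu\right)^2 .$$

Its full width is $2|\Gamma|(1+e^{-2\delta})$. Using $\tanh\delta=\kappa(p_1-p_2)/(\kappa^2-p_1p_2)$ and Eq. (7), the height of the sideband is

$$\tau_{\max}=\mathrm{sech}^2\delta=1-\frac{4\kappa^2D}{(U+D)^2}. \tag{15}$$

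### B. The GaAs device and the choice of normalization

The device of Ref. [2] has $U=250$ meV, $b=d=50$ Å and $\alpha=-7.6\times10^{-3}$, so $J=0.1727$. Direct substitution shows that Eq. (10) with $m=1$ is met at the two energies in the table.

| Mode | $E$ (meV) | $\Lambda-\kappa b$ | $s_2$ | $s_1$ | Height | Reported in Ref. [2] |
|---|---|---|---|---|---|---|
| Symmetric | 78.3 | 1.667 | 1.666 | 1.666 | 1 | 78.2 meV |
| Asymmetric | 41.1 | 1.414 | 1.415 | 0.118 | 0.26 | 41.5 meV, height about 0.2 |

Here $\kappa b\approx3$, so this is a comparison with leading-order formulas and carries no proved error bound. The small value of $s_1$ centers the soliton within about 2 Å of the left interface. This is where Ref. [2] saw the dip in the effective potential.

The numerical fit of the coupling can now be replaced by a formula. To leading order, a sideband at energy $E$ requires

$$|\alpha|=\frac{32\,\kappa^4k}{U^2}\,e^{-2(\kappa b+s_2)} .$$

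The sideband can therefore be placed at any energy where $D>0$. Its agreement with the phonon energy is a consequence of the fit alone.

The sidebands also exist at fixed incident intensity, but with a different shape.

**Corollary.** *In the setting of Theorem 1(b), prescribe $a$, with $-\ln a/(2b)\to\sigma$. Let $E_a$ solve $m\Lambda-\kappa b=s_2$ with $J=ka$, and let $\tau_*$ be the maximum of the profile (11). Fix $t>0$ and take $E=E_a+(m\kappa/b)\ln t$. If $t<\tau_*$, there are at least two scattering states belonging to this mode, both with $\tau\to t$. If $t>\tau_*$, this mode has no state with $\tau$ bounded away from zero.*

*Proof.* At fixed $E$, Eq. (14) shows that $H_1$ is monotone in $\ln J$ near the mode and vanishes at a current $J_0$ with $J_0/(ka)\to t$. The variable $v$ sweeps any bounded interval while $J/J_0\to1$. Along this sweep the incident intensity is $a\,[t/T+o(1)]$, where $T$ is the profile (11).

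Since $T\to0$ as $v\to\pm\infty$, this intensity equals $a$ at least twice if $t<\tau_*$. At those points $\tau=J/(ka)\to t$. If $t>\tau_*$, it never equals $a$ for bounded $v$, and unbounded $v$ forces $\tau\to0$. ∎

At fixed input the peak thus keeps its height, but it bends into a multivalued exponential arc whose width is of order $1/b$.

### C. The sideband under bias

Let $S_1$ and $S_2$ be the integrals of $\kappa_z$ over the left and right barriers. Then $S_i/b\to\sigma_i$, where

$$\sigma_1=\int_0^1\sqrt{U-E-Vt/2}\;dt,\qquad \sigma_2=\int_0^1\sqrt{U-E-V(1+t)/2}\;dt .$$

Define

$$w_1(s)=\frac{16\kappa^3k_0\kappa_0}{U}e^{-2(S_1+s)},\qquad w_2(s)=\frac{16\kappa^3k_L\kappa_L}{U}e^{-2(S_2+s)} .$$

After a change of phase, the outgoing data (2) have $c_+^2=JU[1+O(1/b)]/(4k_L\kappa_L^2)$ and $|c_-|\le Cc_+$. By Lemma 2, the solution reaches the well as the soliton with offset $s$ when

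$$J=w_2(s). \tag{16}$$

The derivative $\partial_E\ln w_2$ is positive and of order $b$. Near a solution $E_*(V)$ of $\sigma_2=\sigma$, Eq. (16) therefore defines a continuous function $E(s,V)$, which tends to $E_*(V)$. Across the well the potential varies only by $O(1/b)$, so Sec. II B applies in the limit with $k^2=E_*(V)+V/2$.

**Theorem 2.** *Fix $V>0$. Suppose that $E_*(V)\in(0,U-V)$, that $2\sigma_1<3\sigma_2$ there, and that $p_2$ is a simple mode for $k^2=E_*(V)+V/2$. Then $\tau$ has a local maximum at $E(s_2,V)+o(1/b)$, of height*

$$\frac{4w_1w_2}{(w_1+w_2)^2}\,[1+o(1)], \tag{17}$$

*where $w_i=w_i(s_i)$ is evaluated at $E(s_2,V)$.*

*Proof.* We shoot from both sides, with parameters $(s,s')$ in a small disk about $(s_1,s_2)$ and $y\in[-1,1]$. Set $E=E(s',V)$, and on the right use the data (2). On the left let $w=w_1(s)$ and $\zeta=(\lambda_++ik_0)/(\lambda_--ik_0)$, and choose

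$$c_+^2=\frac{(\lambda_-^2+k_0^2)\,w}{k_0W^2},\qquad c_-=c_+\mathrm{Re}\,\zeta+\frac{y(J+w)-iJ}{Wc_+}.$$

These data carry the current $-Wc_+\mathrm{Im}\,c_-=J$. They also satisfy

$$u'(0)+ik_0u(0)=(\lambda_--ik_0)(\zeta c_+-c_-),\qquad c_+\mathrm{Im}\,\zeta=\frac{w}{Wc_+}.$$

Whenever the two solutions match, we therefore have exactly

$$\tau=\frac{4Jw}{(J+w)^2\,(1+y^2)}. \tag{18}$$

Lemma 2 applies on the left. Indeed, $c_+f_+(b)\to2\kappa e^{-s}$, and

$$|c_-|^3/c_+\le C(c_+^2+J^3/c_+^4)\to0$$

because $2\sigma_1<3\sigma_2$. The mismatch in $(\rho,\rho')$ at $z=b$ thus converges uniformly to a map of $(s,s')$ that vanishes at $(s_1,s_2)$. This zero is nondegenerate: varying $s$ moves along the curve $H=0$, while varying $s'$ crosses that curve transversally, since $\mathcal H'(p_2)\ne0$.

For large $b$, the mismatch consequently has no zero on the boundary of the disk and has degree $\pm1$. Under these conditions the Leray–Schauder continuation theorem [14] gives a compact connected set of zeros joining $y=-1$ to $y=1$. On this set $(s,s')\to(s_1,s_2)$ uniformly, so the energies form an interval within $o(1/b)$ of $E(s_2,V)$.

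Since $E$ and $J$ determine the state, $y$ is a continuous function of $E$ on that interval. It passes through $0$ between the energies where it equals $-1$ and $1$. Equation (18) then gives an interior maximum of height (17). ∎

Differentiating $\sigma_2=\sigma$ shows that $-dE_*/dV$ is the average of $(1+t)/2$ over $[0,1]$ with an increasing weight. Hence

$$\tfrac34\le-\frac{dE_*}{dV}<1 .$$

The level of the linear well moves with slope $-1/2$, and a phonon replica would move with it. The nonlinear sideband does not. The data of Ref. [2] at 29 mV show this difference: the main peak falls by 15.3 meV and the sideband by 26.3 meV, giving slopes of magnitude 0.53 and 0.91.

### D. Perfect transmission under bias

For fixed $V>0$ we have $\sigma_1>\sigma_2$, so the height (17) is exponentially small. The same is true of the linear DBS at every energy under consideration. Its transfer matrix $M$ is a product of unimodular matrices with norms of order $e^{S_1}$, $1$ and $e^{S_2}$. Hence

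$$\tau_{\rm linear}\le C\|M\|^{-2}\le Ce^{-2(S_1-S_2)} .$$

The nonlinear structure can escape this bound by filling the excess thickness of the left barrier with solitons.

**Theorem 3.** *Suppose that $U-\sigma^2\in(0,U)$ carries a simple zero-bias mode. This holds, for instance, if $U-\sigma^2<U/4$ and $\sin kd\ne0$ there. Then there is $V_0>0$ with the following property. For each $V_+\in(0,V_0]$ there are $V_-\in(0,V_+)$ and $c>0$ such that, for all large $b$,*

$$\tau(E,V,J)=1$$

*at no fewer than $cb$ distinct pairs $(E,V)$ with $V_-\le V\le V_+$.*

*Proof.* Choose $s_-<s_2<s_+$ close together, so that $\mathcal H(\kappa\tanh s_\pm)$ have opposite signs. For $s\in[s_-,s_+]$ and $V\le V_0$, set $E=E(s,V)$. Take $V_0$ small enough that $\kappa_z^2$ is within one percent of $\sigma^2$.

Let $u^R$ be the outgoing solution (2). Let $u^L$ be the reflectionless solution, with $u(0)=\sqrt{J/k_0}$ and $u'(0)=ik_0u(0)$. If their values of $(\rho,\rho')$ agree at $z=b$, then $\tau=1$. We match them in terms of $H$ and an angle.

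*Matching of $H$.* By Lemma 2, $H^R(b)=\mathcal H(\kappa\tanh s)+O(V)+o(1)$, where $\mathcal H$ is taken at the energy $U-\sigma^2$. On the left, $H^L(0)=O(J)$, and Eq. (3) gives

$$-CJ\le H^L(z)\le C(V+J),\qquad 0\le z\le b. \tag{19}$$

For small $V_0$, the difference $H^R(b)-H^L(b)$ therefore has opposite signs on the sides $s=s_\pm$.

*The angle.* The modulus $q=|u|$ obeys

$$q'^2+\Omega(q)=H,\qquad q''=-\tfrac12\partial_q\Omega,\qquad \Omega=J^2/q^2-\kappa_z^2q^2+q^4 .$$

The function $\Omega$ has a single critical point $q_c$, with $q_c^2=\kappa_z^2/2+o(1)$ and $\Omega(q_c)=-\kappa_z^4/4+o(1)$. Define

$$Q=\mathrm{sgn}(q-q_c)\sqrt{\Omega(q)-\Omega(q_c)},\qquad \theta=\arg(Q-iq').$$

At a given $z$, the values of $H$ and of $\theta$ modulo $2\pi$ determine $(q,q')$.

By Eq. (19), $Q-iq'$ never vanishes for $u^L$. So $\theta^L$, started at $\theta^L(0)=\pi$, is continuous in $(z,s,V)$. It crosses multiples of $\pi$ only at extrema of $q$, and always upward. Hence

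$$\theta^L(b)=2\pi N+O(1),$$

where $N$ is the number of maxima of $\rho$ in the left barrier. The data of $u^R$ at $z=b$ stay close to those of the mode, so $\theta^R(b)$ can be chosen continuous and bounded. It remains to estimate $N$.

*Upper bound on $N$.* Fix $V>0$, and let $b'$ solve $c_+f_+(b')=2\kappa(b')$ for $u^L$. Since $c_+^2$ is of order $J$, we have $b'/b\to\beta(V)$, where

$$\int_0^{\beta}\sqrt{U-E_*(V)-Vt/2}\;dt=\sigma .$$

Because $\sigma_1>\sigma_2=\sigma$, we have $\beta<1$. Also $\beta\to1$ as $V\to0$. Lemma 2, together with $q''>0$ for $q<q_c$, places the first maximum at $b'+o(1)$.

At an extremum $\Omega=H$. Equation (19) thus forces $\rho\ge\kappa_z^2-o(1)$ at every maximum and $\rho=O(J)$ at every minimum. Since $\rho'$ is bounded, consecutive maxima are at least a fixed distance apart. Therefore

$$N\le C\,[1-\beta(V)]\,b+o(b), \tag{20}$$

with $C$ independent of $s$ and $V$.

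*Lower bound on $N$.* Each maximum is preceded by an interval of fixed length on which $\rho\ge\sigma^2/2$, and these intervals are disjoint. Since $H'=V\rho/L$, from the $j$th maximum onward we have $H\ge h_j=c_Vj/b$, for some $0<c_V\le1$. The passage to the next maximum runs through three density ranges.

* For $\rho\ge3\sigma^2/4$ we have $q''\le-c$, and $q'$ is bounded. Each visit has bounded length.
* For $\sigma^2/3\le\rho\le3\sigma^2/4$, Eq. (3) with $H\ge0$ gives $|\rho'|\ge c$. Each crossing has bounded length.
* For $\rho\le\sigma^2/3$, Eq. (3) gives $\rho''\ge2h_j+\sigma^2\rho$. So $\rho+2h_j/\sigma^2\ge(2h_j/\sigma^2)\cosh\sigma(z-z_{\min})$, where $z_{\min}$ minimizes $\rho$ during the visit. For $j\le b$, the visit has length at most $C[1+\ln(1/h_j)]$.

The $j$th and $(j+1)$th maxima are thus at most $C_V[1+\ln(b/j)]$ apart. The sum of these distances over $j\le\varepsilon b$ is at most $C_V\,\varepsilon[2+\ln(1/\varepsilon)]\,b+o(b)$. For small $\varepsilon=\varepsilon(V)>0$, this is less than the available length $b-b'$. Hence, uniformly in $s$,

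$$N\ge\varepsilon(V)\,b . \tag{21}$$

*Conclusion.* Choose $V_-$ so small that $C[1-\beta(V_-)]<\varepsilon(V_+)/2$. By Eqs. (20) and (21), there are at least $cb$ integers $n$ for which

$$\theta^L(b)-\theta^R(b)-2\pi n$$

is negative on the side $V=V_-$ and positive on the side $V=V_+$ of the rectangle $[s_-,s_+]\times[V_-,V_+]$.

The Poincaré–Miranda theorem [15] states that two continuous functions on a rectangle have a common zero if each takes opposite signs on its own pair of opposite sides. We apply it to this function and to $H^R(b)-H^L(b)$. Each $n$ gives a point with $\tau=1$, and different $n$ give different points. ∎

The same proof works with $J$ replaced by $k_0a$, since $k_0$ is smooth and bounded away from zero. As $\tau=1$ means $J=k_0a$, Theorem 3 also holds at fixed incident intensity.

## IV. Conclusions

The sideband of the nonlinear DBS is elastic tunneling through an asymmetric nonlinear bound state. Equations (7), (10), (11) and (15) give its existence condition, position, line shape and height, and they closely reproduce the peak positions of Ref. [2]. It belongs to a ladder of sidebands, and at zero bias and nondegenerate energies Theorem 1 leaves no room for other peaks of nonvanishing height. Under bias, the sideband moves faster than the level of the well, which distinguishes it from a phonon replica. The nonlinearity also restores exact transparency at voltages where the linear structure transmits an exponentially small fraction of the wave.

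Several questions remain open. We have not estimated how large $b$ must be for the theorems to apply, nor treated the degenerate energies where $\sin kd=0$ or modes merge. We have not studied the dynamical stability of these states or the energy integral that gives the current-voltage curve. Stability matters most, since it will decide which of the transparent states can be observed in a device or in an optical analogue.
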